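\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\St}{\mathbf{S}}
\newcommand{\Don}{\mathrm{Don}}
\newcommand{\Rec}{\mathrm{Rec}}
\newcommand{\simp}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\del}{del}

\title{The Salamander Lemma in every dimension, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
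\maketitle

\begin{abstract}
We extend Bergman's Salamander Lemma from double complexes to $n$-fold
complexes in an abelian category, and determine all natural maps and all
natural exact sequences among the homology objects of such complexes.
The extension is best possible even if direct sums of homology objects are
allowed: apart from trivial summands, every natural exact sequence with six
terms is a direct sum of salamanders, and there are none with seven.
With five terms, the classification problem is wild for $n\geq7$.

We also confirm Bergman's expectation about the structure of finite exact
$n$-fold complexes, and give a version of the lemma for groups that needs no
normality assumptions.
\end{abstract}

\section*{Introduction}

Bergman \cite[\S1]{B} attaches four homology objects to each position of a
double complex: the two usual ones, a \emph{donor}, and a \emph{receptor}.
(In complex geometry the last two are Aeppli and Bott--Chern cohomology.)
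His Salamander Lemma joins them in six-term exact sequences, from which the
familiar diagram lemmas follow. In \cite[\S7.2]{B} he finds the $18$
corresponding objects for a triple complex, and leaves open which maps and
exact sequences connect the objects at different positions. We answer this
question for $n$-fold complexes, for all $n$.

In \S\ref{S.sal} we construct a six-term exact sequence for each nonempty set
$T$ of directions and each direction $s\notin T$ (Theorem~\ref{T.sal}). For
$n=2$ these are Bergman's two sequences. In \S\ref{S.exact} we use them to
prove the statements about finite exact complexes predicted in
\cite[\S8.1]{B}.

Most of the work goes into converses. In \S\ref{S.all} we list every natural
exact sequence of nonzero maps between individual homology objects
(Theorems~\ref{T.three} and~\ref{T.list}). In \S\S\ref{S.cubes}--\ref{S.sums}
we allow the terms to be arbitrary finite direct sums, and prove our main
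result, Theorem~\ref{T.main}: up to trivial summands, six terms is the maximum,
and it is attained only by direct sums of the sequences of \S\ref{S.sal}. I
know of no earlier result of this kind, even for double complexes. In
\S\ref{S.notes} we show that no comparable description exists for five terms,
and treat non-abelian groups.

The earlier extensions of the Salamander Lemma that I know concern double
complexes. Goswami \cite{G1} proves it for a broad class of non-abelian
structures under normality hypotheses; see also \cite{DGJRV}. In \cite{G2} he
studies a larger family of subquotients in a double complex, and gives
three-term exact sequences among them. Our classification is for Bergman's
family. The stable category used in \S\ref{S.sums} is a standard tool
\cite{H}, and was applied to triple complexes, for a different purpose, by
Khovanov and Qi \cite{KQ}.

\section{Homology objects, and the six-term sequence}\label{S.sal}

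Fix $n\geq2$ and let $[n]=\{1,\dots,n\}$. For $U\subseteq[n]$ we write $U^c$
for the complement, $U+s$ for $U\cup\{s\}$ when $s\notin U$, and
$e_U=\sum_{i\in U}e_i\in\Z^n$.

An \emph{$n$-fold complex} $A$ in an abelian category consists of objects $A_a$
$(a\in\Z^n)$ and maps $d_i:A_a\to A_{a+e_i}$ with $d_id_i=0$ and
$d_id_j=d_jd_i$. Put $d_U=\prod_{i\in U}d_i$. Thus $d_\emptyset$ is the
identity, and $d_Ud_V$ is $d_{U\cup V}$ if $U$ and $V$ are disjoint and $0$
otherwise. We chase elements freely, as the embedding theorem \cite{M} permits.

\begin{definition}
A \emph{shape} is a family $K$ of subsets of $[n]$, called its \emph{faces},
which is closed under taking subsets, contains $\emptyset$, and does not
contain $[n]$. At each position $a$, define subobjects and a subquotient of
$A_a$ by
\[
Z_K=\bigcap_{U\notin K}\Ker d_U,\qquad
B_K=\sum_{G\in K}\im d_{G^c},\qquad H_K=Z_K/B_K .
\]
We call $H_K$ a \emph{homology object}, and write $H_K(a)$ when the position
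matters.
\end{definition}

Here $B_K\subseteq Z_K$ because a nonface $U$ is not contained in a face $G$,
and so meets $G^c$. For $n=2$ and $n=3$ these are the $4$ and $18$ objects of
\cite{B}.

Let $\simp C$ be the family of all subsets of $C$. For nonempty $T$, the shapes
$\Gamma_T=\{U:T\not\subseteq U\}$ and $\simp{T^c}$ give the \emph{$T$-donor}
and the \emph{$T$-receptor},
\[
\Don_T=H_{\Gamma_T}=\frac{\Ker d_T}{\sum_{i\in T}\im d_i},\qquad
\Rec_T=H_{\simp{T^c}}=\frac{\bigcap_{i\in T}\Ker d_i}{\im d_T}.
\]
When $T=\{i\}$, both are the ordinary homology in direction $i$.

We need three operations on shapes. The first two are the deletion and the link
from the theory of simplicial complexes:
\begin{gather*}
\del_TL=\{U\in L:T\not\subseteq U\},\qquad
\lk_TL=\{U\subseteq T^c:U\cup T\in L\},\\
L^S=\{U: S\not\subseteq U\ \text{ or }\ U\setminus S\in L\}.
\end{gather*}

\begin{lemma}\label{L.maps}
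If $K,L$ are shapes and $\lk_TK\subseteq L$, then $d_T$ induces a map
$H_K(a)\to H_L(a+e_T)$.
\end{lemma}

\begin{proof}
If $U\notin L$, then $U$ meets $T$ or $U\cup T\notin K$. In either case
$d_Ud_T$ kills $Z_K$. If $G\in K$, then $d_Td_{G^c}$ is zero unless
$T\subseteq G$, and in that case it is $d_{(G\setminus T)^c}$ with
$G\setminus T\in L$.
\end{proof}

Following \cite{B}, we call this map \emph{intramural} if $T=\emptyset$, when
the condition is $K\subseteq L$, and \emph{extramural} otherwise. Unlabeled
arrows between homology objects are intramural.

\begin{lemma}\label{L.three}
Let $L$ be a shape. If $T$ is a nonempty face of $L$, then
\begin{equation}\label{e.I}
H_{\del_TL}\longrightarrow H_L\xrightarrow{\,d_T\,}H_{\lk_TL}
\end{equation}
is exact. If $S$ is nonempty and $S^c\notin L$, then
\begin{equation}\label{e.II}
H_{L^S}\xrightarrow{\,d_S\,}H_L\longrightarrow H_{L\cup\simp{S^c}}
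\end{equation}
is exact.
\end{lemma}

\begin{proof}
The hypotheses make all the families involved shapes, and the maps exist by
Lemma~\ref{L.maps}. Since $Z_{\del_TL}=Z_L\cap\Ker d_T$ and
$B_{L\cup\simp{S^c}}=B_L+\im d_S$, both composites vanish.

Suppose $x\in Z_L$ and $d_Tx=\sum_{G\in\lk_TL}d_{G^c}y_G$. Then
$x-\sum_Gd_{(G\cup T)^c}y_G$ is congruent to $x$ modulo $B_L$ and is killed by
$d_T$. This gives~\eqref{e.I}.

Suppose $x\in Z_L$ lies in $B_L+\im d_S$. Then $x$ is congruent modulo $B_L$ to
some $d_Sy\in Z_L$. A nonface $U$ of $L^S$ contains $S$ and has
$U\setminus S\notin L$, so $d_Uy=d_{U\setminus S}d_Sy=0$. Thus $y\in Z_{L^S}$,
which gives~\eqref{e.II}.
\end{proof}

\begin{theorem}[Salamander Lemma for $n$-fold complexes]\label{T.sal}
Let $T\subseteq[n]$ be nonempty, and let $s\in T^c$. In every $n$-fold complex,
and for every $a\in\Z^n$, the sequence
\begin{equation}\label{e.sal}
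\Don_{T+s}\xrightarrow{\,d_s\,}\Don_T\longrightarrow\Don_{T+s}
\xrightarrow{\,d_T\,}\Rec_{T+s}\longrightarrow\Rec_T
\xrightarrow{\,d_s\,}\Rec_{T+s}
\end{equation}
is exact, the positions of its terms being $a-e_s,\ a,\ a,\ a+e_T,\ a+e_T,\
a+e_T+e_s$.
\end{theorem}

\begin{proof}
Its four three-term segments are, in order: \eqref{e.II} for the shape
$\Gamma_T$ and the set $\{s\}$; \eqref{e.I} for $\Gamma_{T+s}$ and $T$;
\eqref{e.II} for $\simp{(T+s)^c}$ and $T$; and \eqref{e.I} for $\simp{T^c}$ and
$\{s\}$.
\end{proof}

We call \eqref{e.sal} a \emph{salamander}. Up to translation there are
$n(2^{n-1}-1)$ of them.

The remaining homology objects are tied to donors and receptors as follows.

\begin{corollary}\label{C.four}
Let $K\subset L$ be shapes with
$L\setminus K=\{U:T\subseteq U\subseteq S^c\}$, where $S,T$ are disjoint and
nonempty. Then there is an exact sequence
\begin{equation}\label{e.4a}
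\Don_{S\cup T}\xrightarrow{\,d_S\,}H_K\longrightarrow H_L
\xrightarrow{\,d_T\,}\Rec_{S\cup T}.
\end{equation}
\end{corollary}

\begin{proof}
We have $L=K\cup\simp{S^c}$ and $K^S=\Gamma_{S\cup T}$, while $K=\del_TL$ and
$\lk_TL=\simp{(S\cup T)^c}$. Apply Lemma~\ref{L.three}.
\end{proof}

\section{An application: complexes exact in every direction}\label{S.exact}

\begin{proposition}\label{P.vanish}
Let $A$ be exact in all $n$ directions. Suppose that for all $s\neq t$, each
line $a+\Z(e_s-e_t)$ contains a position at which $A$ is zero. Then all homology
objects of $A$ vanish.
\end{proposition}

\begin{proof}
We first show by induction on $|U|$ that $\Don_U$ and $\Rec_U$ vanish
everywhere. For $|U|=1$ this is assumed. Otherwise take distinct $s,t\in U$.
Theorem~\ref{T.sal}, applied to $U\setminus\{s\}$ and $U\setminus\{t\}$, and
the inductive hypothesis give
\[
\Don_U(a)\ \cong\ \Rec_U(a+e_U-e_s)\ \cong\ \Don_U(a-e_s+e_t).
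\]
So $\Don_U$ is constant up to isomorphism along a line on which it vanishes
somewhere. Hence $\Don_U=0$, and then $\Rec_U=0$.

In particular $H_{\{\emptyset\}}=\Rec_{[n]}=0$. Any shape is reached from
$\{\emptyset\}$ by adding one face $F$ at a time. By~\eqref{e.4a} with $T=F$ and
$S=F^c$, each step induces an isomorphism.
\end{proof}

For vector spaces this is close to the freeness criterion of Adams and Margolis
for modules over exterior algebras \cite{AM}. Vanishing results for the shapes
$\{U:|U|<r\}$, in complexes of multiforms, occur in \cite{DH}.

For an object $D$ and $a\in\Z^n$, let $E(D,a)$ have $D$ at the $2^n$ positions
$a-e_U$, identity maps between them, and zeros elsewhere. Call a complex
\emph{finite exact} if it has finitely many nonzero objects and is exact in all
directions. Bergman treats the case $n=2$ of the following in
\cite[\S8.1]{B}, and predicts the rest.

\begin{corollary}
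The finite exact $n$-fold complexes are precisely the iterated extensions of
complexes $E(D,a)$, and all their homology objects vanish.
\end{corollary}

\begin{proof}
Iterated extensions of the $E(D,a)$ are finite exact, and the last assertion is
a case of Proposition~\ref{P.vanish}. Let $A\neq0$ be finite exact, and let $a$
be maximal in its support. The maps $d_U:A_{a-e_U}\to A_a$ define a morphism
$A\to E(A_a,a)$. Since $A_a/\im d_{[n]}=\Rec_{[n]}(a)=0$, they are all
epimorphisms. The kernel is finite exact and has smaller support, so induction
applies.
\end{proof}

\section{All maps, and all exact sequences}\label{S.all}

\begin{convention}
From now on $k$ is either $\Z$ or a field. We regard each $H_K(a)$ as a functor
on $n$-fold complexes of $k$-modules. Maps between these functors are natural
transformations, and a sequence of them is \emph{exact} if it is exact at its
interior terms for every complex.
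\end{convention}

Such a complex is a $\Z^n$-graded module over
$\Lambda=k[d_1,\dots,d_n]/(d_1^2,\dots,d_n^2)$. Let $k[K](a)$ be the module with
one generator $x$, of degree $a$, and relations $d_Ux=0$ for $U\notin K$. It has
the $k$-basis $\{d_Gx:G\in K\}$. Homomorphisms $k[K](a)\to A$ correspond to
elements of $Z_K\subseteq A_a$.

\begin{lemma}\label{L.nat}
There is a nonzero map $H_K(a)\to H_L(b)$ if and only if $b=a+e_T$, where
\[
T\in K,\qquad \lk_TK\subseteq L,\qquad T^c\notin L.
\]
In that case the maps form a free $k$-module with basis $d_T$.
\end{lemma}

\begin{proof}
By naturality, a map is determined by its value on the class of the generator
$x$ of $k[K](a)$. This module vanishes in degree $b$ unless $b=a+e_T$ with
$T\in K$, and then that component is $k\,d_Tx$. Its submodule $Z_L$ is
everything if $\lk_TK\subseteq L$, and zero otherwise. Its submodule $B_L$ is
everything if $T^c\in L$, and zero otherwise. Existence is Lemma~\ref{L.maps}.
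\end{proof}

Thus for $k=\Z$ our maps make sense in every abelian category, and by the
embedding theorem our exact sequences are those that hold in all abelian
categories.

\begin{theorem}\label{T.three}
Up to multiplying the maps by units of $k$, the exact sequences of nonzero maps
with three homology objects as terms are precisely \eqref{e.I}
and~\eqref{e.II}.
\end{theorem}

\begin{proof}
Let $H_K\xrightarrow{c\,d_S}H_L(a)\xrightarrow{c'd_T}H_M$ be such a sequence.
Suppose first that $k$ is a field. We shall use only finite-dimensional
complexes.

Evaluate on the complex consisting of $k$ at position $a$. If $S$ and $T$ are
both nonempty we get $0\to k\to0$, and if both are empty we get a nonzero
composite. So exactly one is empty.

Dualizing vector spaces and negating positions replaces $H_L$ by the dual of
$H_{L^\vee}$, where $L^\vee=\{U:U^c\notin L\}$. Since
$(\lk_SL^\vee)^\vee=L^S$ and $(\del_SL^\vee)^\vee=L\cup\simp{S^c}$, this
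interchanges \eqref{e.I} and~\eqref{e.II}. So we may assume
$S=\emptyset\neq T$.

By Lemma~\ref{L.nat}, we have $K\subseteq L$, $T\in L$, $T^c\notin M$, and
$M\supseteq M_0:=\lk_TL$. As the composite vanishes, the same lemma gives
$T\notin K$, so $K\subseteq K_0:=\del_TL$. By Lemma~\ref{L.three},
\[
\im(H_K\to H_L)\subseteq\im(H_{K_0}\to H_L)
=\Ker(d_T:H_L\to H_{M_0})\subseteq\Ker(d_T:H_L\to H_M),
\]
and exactness makes both inclusions equalities.

In $A=k[K_0](a)$, the component $A_a$ is spanned by the generator, and $B_L$
vanishes there. The first equality puts the generator in $Z_K$. Hence $K=K_0$.

Suppose that $F\in M\setminus M_0$. Let $A$ have generators $x$ and $y$, of
degrees $a$ and $a+e_T-e_{F^c}$, and relations
\[
d_Ux=0\quad(U\notin L),\qquad d_Tx=d_{F^c}y.
\]
Then $x\in Z_L$, and $d_Tx$ is a nonzero element of $B_M$. For $G\in M_0$, the
component of $A$ in degree $a+e_T-e_{G^c}$ can be nonzero only if
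$G^c\subseteq T$ or $G^c\subseteq F^c$. The first would give $T^c\in M$, and the
second $F\in M_0$. So $B_{M_0}$ vanishes in degree $a+e_T$, contradicting the
second equality. Hence $M=M_0$.

For $k=\Z$, the case of $\Q$ identifies the shapes. Over every $\F_p$, both maps
in \eqref{e.I} or \eqref{e.II} are nonzero, so replacing one or both by zero
destroys exactness. Thus no prime divides $cc'$.
\end{proof}

\begin{theorem}\label{T.list}
Up to units, the exact sequences of nonzero maps with at least four homology
objects as terms are the salamanders~\eqref{e.sal}, the sequences~\eqref{e.4a},
and the following, where $S,T$ are disjoint and nonempty and $M$ is a shape:
\begin{gather}
\Don_T\to H_{M^T}\xrightarrow{d_T}H_M\to\Rec_T,
\qquad M\subsetneq\simp{T^c};\label{e.4b}\\
\Don_{S\cup T}\xrightarrow{d_S}\Don_T\to H_{M^T}\xrightarrow{d_T}
\Rec_{S\cup T}\to\Rec_T,
\qquad M=\simp{(S\cup T)^c};\label{e.5a}\\
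\Don_T\to\Don_{S\cup T}\xrightarrow{d_T}H_M\to\Rec_T\xrightarrow{d_S}
\Rec_{S\cup T},
\qquad M=\del_S\simp{T^c}.\label{e.5b}
\end{gather}
\end{theorem}

\begin{proof}
By Theorem~\ref{T.three}, intramural and extramural maps alternate, and a map has
at most one exact continuation on each side, up to units. An intramural map
$H_K\to H_L$ can be continued to the right if and only if $L\setminus K$ has a
least element, and to the left if and only if $L\setminus K$ has a greatest
element. When both hold, we get~\eqref{e.4a}.

An extramural map $d_T:H_L\to H_M$ can be continued to the left if and only if
$M=\lk_TL$, and to the right if and only if $L=M^T$. Both hold exactly when
$M\subsetneq\simp{T^c}$ and $L=M^T$. Then $\del_TL=\Gamma_T$, and we
get~\eqref{e.4b}.

A sequence with five or more terms has an extramural map that is neither first
nor last, so it contains~\eqref{e.4b}. Now
$M^T\setminus\Gamma_T=\{T\cup G:G\in M\}$ has a greatest element if and only if
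$M$ is as in~\eqref{e.5a}, and $\simp{T^c}\setminus M$ has a least element if and
only if $M$ is as in~\eqref{e.5b}. Corollary~\ref{C.four} gives the continuations
shown. The shape $M$ has both forms exactly when $S$ is a singleton, which
gives~\eqref{e.sal}.

Finally, \eqref{e.5a} cannot be continued to the left, since $S$ belongs to
$\Gamma_T$ but not to $\lk_S\Gamma_{S\cup T}$. Nor can \eqref{e.5b} be continued
to the right, since $T$ belongs to $\simp{(S\cup T)^c}^S$ but not to
$\simp{T^c}$.
\end{proof}

For $n=2$, every sequence in these two theorems is a segment of one of Bergman's
salamanders. For $n=3$, up to translation and units, the maximal ones number
$45$: nine with six terms, six with five, twenty-four with four, and six with
three.

\section{Short exact sequences of cubes}\label{S.cubes}

To handle direct sums we need a decomposition result for modules.

A \emph{type} is a module $k[K](a)$, where $K$ is a shape or, giving a free
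module, $K=\simp{[n]}$. A \emph{standard} module is a finite direct sum of types.
For a homomorphism $f$ between standard modules and a type $\tau$, the components
of $f$ between the summands of type $\tau$ form a matrix $f^\tau$ over $k$, which
we call a \emph{block} of $f$.

If there is a nonzero homomorphism $k[L](b)\to k[K](a)$ between different types,
then either $b>a$ in the product order, or $b=a$ and $K\subsetneq L$. There are
no cycles of such maps. Hence $(fg)^\tau=f^\tau g^\tau$, and the endomorphisms of
a standard module whose blocks all vanish form a nilpotent ideal. Idempotent
matrices over $k$ are diagonalizable, and idempotents congruent modulo a nilpotent
ideal are conjugate. So a direct summand of a standard module is standard, and
involves no new types.

The \emph{cube} $Q_C(a)$ is $k[\simp C](a)$. We call $C$ its set of
\emph{directions} and $|C|$ its \emph{dimension}, and use the same words for its
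generator. Its rank over $k$ is $2^{|C|}$. A \emph{basic} sequence is one of the
form
\begin{equation}\label{e.basic}
0\longrightarrow Q_C(a+e_s)\xrightarrow{\,d_s\,}Q_{C+s}(a)
\longrightarrow Q_C(a)\longrightarrow0 .
\end{equation}

\begin{lemma}\label{L.cubes}
Let $0\to X\xrightarrow{f}Y\xrightarrow{g}Z\to0$ be an exact sequence of finite
direct sums of cubes. If all blocks of $f$ and $g$ vanish, then it is a direct
sum of basic sequences.
\end{lemma}

\begin{proof}
Regard $X$ as a submodule of $Y$, assume $Y\neq0$, and use induction on the rank
of $Y$. By ``generators'' we mean the generators of the given cubes.

\emph{Step 1: counting.}
The \emph{top} $Y/\sum_id_iY$ and the \emph{socle} $\bigcap_i\Ker d_i$ of $Y$ each
have one basis element for every cube, and likewise for $X$ and $Z$. A map
$Q_C(a)\to Q_D(b)$ that is nonzero on socles has $C\subseteq D$ and
$a=b+e_{D\setminus C}$. A map $Q_D(b)\to Q_C(a)$ that is nonzero on tops has
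$C\subseteq D$ and $a=b$. For components of $f$ and $g$ these inclusions are
strict, since the blocks vanish.

The map $f$ is injective on socles. A nonzero term in a nonzero maximal minor
therefore assigns to the cubes of $X$ distinct cubes of $Y$ of larger dimension.
So $\operatorname{rank}X\leq\frac12\operatorname{rank}Y$. As $g$ is surjective on
tops, we get $\operatorname{rank}Z\leq\frac12\operatorname{rank}Y$ in the same
way. But the ranks of $X$ and $Z$ add up to that of $Y$. Hence both assignments
are bijections, and both raise every dimension by exactly one.

It follows that $g$ is an isomorphism on tops, so $X\subseteq\sum_id_iY$. Ordered
by dimension, the matrix of this isomorphism is block triangular with square
diagonal parts. Thus for each $c$,
\begin{equation}\label{e.diag}
\begin{minipage}{0.82\textwidth}
the part of this matrix going from the generators of $Y$ of dimension $c+1$ to
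the generators of $Z$ of dimension $c$ is invertible.
\end{minipage}
\end{equation}
Also, if $\mu$ is the least total degree occurring in $Y$, then the least total
degrees in $Z$ and $X$ are $\mu$ and $\mu+1$. In its least total degree, each
module is spanned by generators.

\emph{Step 2: finding a basic subsequence.}
Call an element \emph{unimodular} if it belongs to a $k$-basis. Suppose that $v$
is a $k$-linear combination of generators of degree $a$ in a sum of cubes, that
$d_iv=0$ for $i\notin D$, and that $d_Dv$ is unimodular. Then
\begin{equation}\label{e.summand}
\Lambda v\text{ is a direct summand isomorphic to }Q_D(a).
\end{equation}
Indeed, the generators occurring in $v$ have directions contained in $D$, and the
coefficients of those with directions equal to $D$ generate the unit ideal. So a
linear combination of projections takes $v$ to the generator of $Q_D(a)$.

Choose a cube $Q_C(b)$ of $X$ with $b$ of total degree $\mu+1$, and let
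\[
V=\{x\in X_b: d_ix=0\text{ for all }i\notin C\}.
\]
Then $d_CV$ is a nonzero $k$-direct summand of $X$. Each $x\in V$ can be written
as $\sum_sd_sy_s$ with $y_s\in Y_{b-e_s}$. For different $s$, the terms $d_sy_s$
lie in disjoint sets of cubes of $Y$, and their images lie in disjoint sets of
cubes of $Z$. So each term lies in $V$. Writing $V_s=V\cap d_sY_{b-e_s}$, we get
$d_CV=\bigoplus_sd_CV_s$. Hence for some $s$ there is $x=d_sy\in V_s$ with $d_Cx$
unimodular in $X$. Necessarily $s\notin C$.

We may take $y\in Y_{b-e_s}$ to involve only generators having $s$ as a direction.
The equations $d_id_sy=0$ then give $d_iy=0$ for $i\notin C+s$. The element
$d_{C+s}y=d_Cx$ is unimodular in $Y$, because $Z$ is $k$-free. The element
$z=g(y)$ is killed by all $d_i$ with $i\notin C$, and $d_Cz$ is unimodular
by~\eqref{e.diag}. By~\eqref{e.summand},
\[
0\longrightarrow\Lambda x\longrightarrow\Lambda y\longrightarrow\Lambda z
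\longrightarrow0
\]
is a basic sequence whose terms are direct summands of $X$, $Y$ and $Z$.

\emph{Step 3: splitting it off.}
The quotient sequence $0\to X'\to Y'\to Z'\to0$ again consists of sums of cubes
and has vanishing blocks. By induction it is a direct sum of basic sequences.
Take one of these, with middle generator $y'$ having directions $D+u$, and with
$d_uy'\in X'$. It suffices to lift $y'$ to an element $\tilde y\in Y$ of the same
degree such that
\[
d_i\tilde y=0\quad(i\notin D+u),\qquad d_u\tilde y\in X,
\]
for these lifts together give a section of the quotient map of sequences.

Choose module sections of the three quotient maps separately, and let
$x_1,y_1,z_1$ be the images of $d_uy'$, $y'$, $g(y')$. Then $g(y_1)=z_1+w$, where
$w\in\Lambda z$ is killed by all $d_i$ with $i\notin D+u$. If $d_uw=0$, take
$\tilde y=y_1$.

Otherwise $w=c\,d_Uz$ with $c\neq0$, $u\notin U$ and $U+u\subseteq C$. Put
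$\tilde y=y_1-c\,d_Uy$. Then $g(\tilde y)=z_1$, so $d_u\tilde y\in X$, and
consequently $d_u\tilde y\in x_1+\Lambda x$. If $s\notin D+u$, then $d_s$ kills
$y_1$, $x_1$ and $x$, so $c\,d_sd_ud_Uy=0$, which is false. Hence $s\in D+u$.
Every $i\notin D+u$ is therefore different from $s$, and $d_i$ kills $d_Uy$
because it kills $d_Uz$. So $\tilde y$ is the required lift.
\end{proof}

\section{Exact sequences of direct sums}\label{S.sums}

Consider an exact sequence
\begin{equation}\label{e.F}
F_m\longrightarrow F_{m-1}\longrightarrow\cdots\longrightarrow F_1,
\end{equation}
in which each $F_i$ is a finite direct sum of functors $H_K(a)$ and the maps are
arbitrary natural transformations. There are two uninteresting kinds: an identity
map between two adjacent terms, with zeros elsewhere, and a single term in the
first or last place, where exactness asks nothing. We call a direct sum of
sequences of these kinds \emph{trivial}.

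\begin{theorem}\label{T.main}
Let $n\geq2$, and let $k$ be $\Z$ or a field. If $m=6$, every exact
sequence~\eqref{e.F} is isomorphic to a direct sum of salamanders and a trivial
sequence. If $m\geq7$, every exact sequence~\eqref{e.F} is isomorphic to a
trivial one.
\end{theorem}

We begin by translating the problem. The graded $\Lambda$-modules that are free
of finite rank over $k$ form a Frobenius exact category, whose projective objects
are the free modules. Let $\St$ be its quotient by the maps that factor through
free modules. By \cite[Chapter~I, \S2]{H}, $\St$ is triangulated. The suspension
$\Sigma X$ is the cokernel of a $k$-split embedding of $X$ in a free module, and
short exact sequences give distinguished triangles. Modules isomorphic in $\St$
become isomorphic after adding free summands. Over a field, both the module
category and $\St$ are Krull--Schmidt categories.

In a free module $Z_K=B_K$. Hence a map $k[K](a)\to A$ factors through a free
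module if and only if it sends the generator into $B_K$. That is,
\[
H_K(a)=\Hom_\St(k[K](a),-).
\]
By the proof of Lemma~\ref{L.nat}, maps $H_K(a)\to H_L(b)$ correspond bijectively
to maps $k[L](b)\to k[K](a)$ in $\St$. So~\eqref{e.F} comes from a sequence
\begin{equation}\label{e.X}
X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\xrightarrow{f_{m-1}}X_m
\end{equation}
in $\St$ of standard modules without free summands. Exactness implies that
$f_{i+1}$ is a \emph{weak cokernel} of $f_i$: a map $g$ satisfies $gf_i=0$ if and
only if it factors through $f_{i+1}$.

Blocks at nonfree types depend only on the class of a map in $\St$. As in
\S\ref{S.cubes}, it follows that direct summands in $\St$ of standard modules are
isomorphic to standard modules.

Call a map in $\St$ \emph{small} if, modulo each maximal ideal of $k$, it lies in
the radical of the stable category over the residue field. Small maps form an
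ideal preserved by $\Sigma^{\pm1}$. A map of standard modules is small if and only
if its blocks at nonfree types vanish. If $\psi$ is a small endomorphism, then
$1-\psi$ is invertible, since its cone is free modulo every maximal ideal and is
therefore free.

\begin{lemma}\label{L.rot}
Suppose that $m\geq4$ and all maps in~\eqref{e.X} are small. Complete $f_2$ to a
distinguished triangle
$N\xrightarrow{j}X_2\xrightarrow{f_2}X_3\xrightarrow{h}\Sigma N$. Then $j$ and $h$
are small, and, apart from summands concentrated in the first or last place,
\eqref{e.X} is isomorphic to the first $m$ terms of
\begin{equation}\label{e.rot}
N\to X_2\to X_3\to\Sigma N\to\Sigma X_2\to\Sigma X_3\to\Sigma^2N\to\cdots.
\end{equation}
\end{lemma}

\begin{proof}
Since $f_2f_1=0$, we have $f_1=jv$ for some $v$. The map from $X_2$ to the cone of
$f_1$ factors through $f_2$, so it kills $j$; hence $j=f_1u$ for some $u$. Also
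$h$ factors through $f_3$. So all maps in~\eqref{e.rot} are small.

As $j(1-vu)=0$, the map $1-vu$ factors through $\Sigma^{-1}h$, and so $vu$ is
invertible. Thus $X_1\cong N\oplus W$, with $f_1=(j,0)$.

Suppose $3\leq i<m$, and that $f_{i-1}$ has been identified with the corresponding
map of~\eqref{e.rot}. Let $g:X_i\to Y$ be the next map of~\eqref{e.rot}. Both $g$
and $f_i$ are weak cokernels of $f_{i-1}$, so $f_i=u'g$ and $g=v'f_i$ for some
$u',v'$. Then $1-v'u'$ factors through the map following $g$, so $v'u'$ is
invertible. Thus $X_{i+1}\cong Y\oplus W'$, with $f_i=(g,0)$. If $i+1<m$, the
projection onto $W'$ factors through $f_{i+1}$. In that case the identity of $W'$
is small, and $W'=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.main}]
\emph{Step 1: small maps.}
Suppose $m\geq6$ and all $f_i$ are small. By Lemma~\ref{L.rot}, the objects
$N,X_2,X_3$ and their suspensions are all isomorphic in $\St$ to standard modules.
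Take $N$ standard without free summands.

If $K$ is a shape and $\Sigma k[K](a)$ is isomorphic to a standard module, then
$K$ has only one maximal face. To see this we may assume that $k$ is a field. The
socle of $k[K](a)$ has a basis indexed by the maximal faces. So its injective hull
has one generator for each maximal face, and so does the cokernel of its embedding
in that hull. This cokernel is indecomposable and not free, and hence is cyclic if
it is isomorphic in $\St$ to a standard module.

Thus $N,X_2,X_3$ are sums of cubes. Using $j$ and a $k$-split embedding of $N$ in a
free module $P$, embed $N$ in $X_2\oplus P$. The cokernel is isomorphic to $X_3$ in
$\St$. After enlarging $P$, it is the direct sum of $X_3$ and a free module, and we
split that free module off the last two terms. Our triangle is now realized by a
short exact sequence
\[
0\to N\to Y\to X_3\to0
\]
of sums of cubes. Its blocks at nonfree types vanish by smallness. Those at free
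types vanish because $N$ and $X_3$ have no free summands. By Lemma~\ref{L.cubes},
it is a direct sum of basic sequences~\eqref{e.basic}.

None of these has $C+s=[n]$, for then its middle term would be zero in $\St$, and
$h$ would not be small. So each has $T=(C+s)^c$ nonempty. The salamander for
$(T,s)$, suitably placed and written in the form~\eqref{e.X}, has small maps and
indecomposable terms, and its second map is $Q_{C+s}(a)\to Q_C(a)$. By
Lemma~\ref{L.rot} it consists of the first six terms of the rotated triangle
of~\eqref{e.basic}. Hence the first six terms of~\eqref{e.rot} form a direct sum of
salamanders. This settles the case $m=6$.

Each salamander contributes to $X_4$ a summand of shape $\Gamma_{T+s}$, which has
$|T|+1\geq2$ maximal faces. If $m\geq7$, then $\Sigma X_4$ is a summand of $X_7$,
so there can be no such contribution. The triangle is then zero, and the sequence
is trivial.

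\emph{Step 2: fields.}
If the Smith normal form of a block $f_i^\tau$ has an entry $1$, row and column
operations split the identity map of $\tau$ off $f_i$. Because consecutive
composites vanish, it splits off the whole sequence. Over a field we can repeat
this until all blocks vanish, and then apply Step~1.

\emph{Step 3: the integers.}
Let $\kappa$ range over $\Q$ and the fields $\F_p$, and let $r_i(\kappa)$ be the
sum of the ranks over $\kappa$ of the blocks of $f_i$. The rank of an integer
matrix over $\F_p$ is at most its rank over $\Q$. So if $r_i(\kappa)$ is independent
of $\kappa$, then all blocks of $f_i$ have Smith normal forms with entries $0$ and
$1$, and we can make them vanish by splitting off identity maps.

By Step~2, the sequence over $\kappa$ is a direct sum of a trivial sequence and
some number $b(\kappa)$ of salamanders, with $b(\kappa)=0$ if $m\geq7$. Let
$t_i(\kappa)$ be the rank over $\kappa$ of the map induced by $f_i$ on tops. Only the
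second and fourth maps of a salamander are intramural, so
\[
t_i(\kappa)=r_i(\kappa)+b(\kappa)\quad(i=2,4),\qquad
t_i(\kappa)=r_i(\kappa)\quad(i\neq2,4).
\]
Exactness on complexes with zero differentials shows that
$t_{i-1}(\kappa)+t_i(\kappa)$ is the number of summands of $X_i$, for $1<i<m$. Since
$t_i(\F_p)\leq t_i(\Q)$, every $t_i$ is independent of $\kappa$. For $m\geq7$ this
reduces us to Step~1.

For $m=6$ it allows us to assume $r_1=r_3=r_5=0$. Let $w(X)$ be the sum, over the
summands $k[K](a)$ of $X$, of the largest size of a face of $K$. Over $\kappa$, the
trivial summands now contribute equally to $w(X_2)$ and $w(X_3)$, while each
salamander contributes one more to $w(X_2)$ than to $w(X_3)$. So
$b(\kappa)=w(X_2)-w(X_3)$ is independent of $\kappa$, and hence so are $r_2$ and
$r_4$. We are again reduced to Step~1.
\end{proof}

In \cite[\S8.2]{B}, the salamander of a double complex is lengthened by bringing
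in more complicated objects. The sequence~\eqref{e.rot} does the same for every
$n$, and Theorem~\ref{T.main} shows that new objects cannot be avoided.

\section{Further notes}\label{S.notes}

\subsection{Five terms}

For $n\geq3$, the sequences \eqref{e.5a} and~\eqref{e.5b} with $|S|\geq2$ are not
segments of salamanders. With direct sums, much more can happen. Let $k$ be a field,
and consider systems $\rho$ of linear maps $\varphi_s:V\to W_s$
$(1\leq s\leq n-2)$ between finite-dimensional spaces. These are the
representations of a star-shaped quiver with $n-2$ arms, which is wild when
$n\geq7$.

\begin{proposition}
For $n\geq3$, one can attach to each $\rho$ an exact sequence $E(\rho)$ of the
form~\eqref{e.F} with $m=5$, so that $E(\rho)\cong E(\rho')$ if and only if
$\rho\cong\rho'$, and $E(\rho)$ is indecomposable whenever $\rho$ is.
\end{proposition}

\begin{proof}
Let
\[
X=V\otimes Q_{[n-1]}(0)\ \oplus\ \bigoplus_sW_s\otimes Q_\emptyset(e_s),\qquad
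Y=V\otimes Q_{\{n-1\}}(0)\ \oplus\ \bigoplus_sW_s\otimes Q_{\{s\}}(0).
\]
Define $f:X\to Y$ on generators by $v\mapsto v+\sum_s\varphi_s(v)$ for $v\in V$,
and $w\mapsto d_sw$ for $w\in W_s$. There are no nonzero maps between different
types within $X$, or within $Y$, and the maps between cubes used in $f$ are nonzero
in $\St$ by Lemma~\ref{L.nat}. So a commutative square in $\St$ from $f$ to the
corresponding map for $\rho'$ is the same thing as a morphism $\rho\to\rho'$.

To find the cone $Z$ of $f$, embed $X$ in $Y\oplus(V\otimes Q_{[n]}(-e_n))$, using
$f$ and the map given by $v\mapsto d_nv$, $w\mapsto0$. In the cokernel, the
generators $w\in W_s$ are killed by every $d_i$, and the generators of
$V\otimes Q_{\{n-1\}}(0)$ can be eliminated. This leaves
\[
Z\cong V\otimes k[K](-e_n)\ \oplus\ \bigoplus_sW_s\otimes Q_\emptyset(0),
\]
where the minimal nonfaces of $K$ are the sets $\{s,n\}$ with $s\leq n-2$. Moreover
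$\Sigma Q_C(a)\cong k[\Gamma_{C^c}](a-e_{C^c})$ for $C\neq[n]$. So all terms of
\[
X\to Y\to Z\to\Sigma X\to\Sigma Y
\]
are standard. Let $E(\rho)$ be the corresponding sequence of functors. It is exact
on all complexes, since the stable category of all graded $\Lambda$-modules is
triangulated as well. The assertion about isomorphisms follows from the first
paragraph.

If $\rho$ is indecomposable, so are the maps $f$ and $\Sigma f$. Split the sequence
into two summands. One of them has no part in $X$ or $Y$. Its part in $Z$ is then a
direct summand of $\Sigma X$, and so is zero, as $Z$ and $\Sigma X$ have no type in
common. Its part in $\Sigma X$ is zero for the same reason, applied to $\Sigma X$
and $\Sigma Y$. Since $\Sigma f$ is indecomposable and $\Sigma X\neq0$, its part in
$\Sigma Y$ is zero too.
\end{proof}

So for $n\geq7$, six is the only length at which there are nontrivial indecomposable
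exact sequences but only finitely many up to translation and isomorphism. (For
lengths three and four, truncate $E(\rho)$, keeping the map $f$.) I have not
classified the sequences of direct sums with at most five terms when $n\leq6$.

\subsection{Complexes of groups}

Bergman observes in \cite[\S7.4]{B} that for a double complex of groups, the donor
should be a pointed set of double cosets. This idea works in every dimension. Fix
$T$ and $s$ as in Theorem~\ref{T.sal}. In an $n$-fold complex of groups, let $I_T$
be the subgroup generated at a given position by the $\im d_i$ with $i\in T$. Read
the terms of~\eqref{e.sal} as the pointed sets
\[
\Don_T=\Ker d_T/I_T,\qquad
\Don_{T+s}=\im d_s\,\backslash\Ker d_{T+s}/I_T,\qquad
\Rec_U=\im d_U\,\big\backslash\bigcap_{i\in U}\Ker d_i .
\]

\begin{proposition}
With this reading, \eqref{e.sal} is an exact sequence of pointed sets for every
$n$-fold complex of groups.
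\end{proposition}

\begin{proof}
The maps are well defined because $d_sI_T\subseteq I_T$, $d_TI_T=1$ and $d_sd_s$ is
trivial. Consecutive composites are trivial. We check the reverse inclusions from
left to right.

If $x\in\Ker d_T$ equals $(d_sy)b$ with $b\in I_T$, then $y\in\Ker d_{T+s}$ and $y$
maps to the class of $x$. If $x\in\Ker d_{T+s}$ and $d_Tx=d_Td_sy$, then
$(d_sy)^{-1}x$ lies in $\Ker d_T$ and represents the same double coset as $x$. If
$x=d_Ty$ and $d_sx=1$, then $y\in\Ker d_{T+s}$. Finally, if $x$ is killed by all $d_i$
with $i\in T$ and $d_sx=d_sd_Ty$, then $(d_Ty)^{-1}x$ represents the same element of
$\Rec_T$ and is also killed by $d_s$.
\end{proof}

For $n=2$ this implies the case of groups in Goswami's Salamander Lemma \cite{G1},
which assumes that all six terms are quotient groups and that $\im d_s$ is normal in
$A_a$. His theorem also applies to many structures other than groups.

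\begin{thebibliography}{9}

\bibitem{AM} J. F. Adams and H. R. Margolis,
\emph{Modules over the Steenrod algebra},
Topology \textbf{10} (1971), 271--282.

\bibitem{B} G. M. Bergman,
\emph{On diagram-chasing in double complexes},
Theory Appl. Categ. \textbf{26} (2012), 60--96. arXiv:1108.0958.

\bibitem{DGJRV} K. K. Dayaram, A. Goswami, Z. Janelidze, D. F. Rodelo and
T. Van der Linden,
\emph{Homological lemmas for (non-abelian) group-like structures by diagram
chasing in a self-dual context}, arXiv:2303.11769.

\bibitem{DH} M. Dubois-Violette and M. Henneaux,
\emph{Tensor fields of mixed Young symmetry type and $N$-complexes},
Comm. Math. Phys. \textbf{226} (2002), 393--418. arXiv:math/0110088.

\bibitem{G1} A. Goswami,
\emph{Salamander lemma for non-abelian group-like structures},
arXiv:2110.12517.

\bibitem{G2} A. Goswami,
\emph{$L$-homologies of double complexes}, arXiv:2110.12473.

\bibitem{H} D. Happel,
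\emph{Triangulated Categories in the Representation Theory of Finite Dimensional
Algebras}, London Math. Soc. Lecture Note Series \textbf{119},
Cambridge University Press, 1988.

\bibitem{KQ} M. Khovanov and Y. Qi,
\emph{A faithful braid group action on the stable category of tricomplexes},
SIGMA \textbf{16} (2020), 019. arXiv:1911.02503.

\bibitem{M} B. Mitchell,
\emph{The full imbedding theorem},
Amer. J. Math. \textbf{86} (1964), 619--637.

\end{thebibliography}

\end{document}
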